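# Chamber polynomiality for Gromov–Witten classes of multi-root stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. You proved that the normalized genus zero Gromov–Witten class of a multi-root stack with one pair of mid-age markings is independent of the roots and of the mid-ages. We treat every genus and any number of markings of arbitrary ages. The normalized class is piecewise polynomial jointly in the roots and the ages, with explicit walls, an explicit threshold and an optimal degree bound. We deduce a loop axiom for the Tseng–You theory of simple normal crossings pairs. We also extend You's multiplication rule for theta functions to the whole even relative quantum cohomology ring of any such pair.

## 1. Introduction

We work over $\mathbb C$, with rational Chow groups. Let $X$ be a smooth projective variety and $D=D_1+\dots+D_n$ a simple normal crossings (snc) divisor. Put $D_I=\bigcap_{i\in I}D_i$. Let $X_{D,r}$ be the multi-root stack with roots $r=(r_1,\dots,r_n)$, which need not be coprime.

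Fix a genus $g$, a curve class $\beta$ and $m\ge1$ markings. For an integer matrix $a=(a_{ij})$, let $\overline M_{g,a,\beta}(X_{D,r})$ be the stack of twisted stable maps whose $j$-th marking has age $\langle a_{ij}/r_i\rangle$ along $D_i$. Here $\langle\cdot\rangle$ is the fractional part. Put $I_j=\{i:r_i\nmid a_{ij}\}$, let $\tau$ forget the orbifold structure, and define
$$\Omega^r_{g,\beta}(a)=\prod_i r_i^{\,\sum_j\langle a_{ij}/r_i\rangle-D_i\cdot\beta/r_i}\;\tau_*[\overline M_{g,a,\beta}(X_{D,r})]^{\rm vir}\in A_*\Big(\overline M_{g,m}(X,\beta)\times_{X^m}\prod_jD_{I_j}\Big).$$
This is the normalization used in [TY3, Y2].

### Previous results

* **Fixed contact orders.** For fixed $a$ and $r\gg0$, the class is polynomial in $r$, and constant in genus zero [ACW, TY1, FWY1, FWY2, TY3]. Its constant term $\Omega^\infty_{g,\beta}(a)$ defines the Tseng–You theory. For $g\geq1$, the degree bound $2g-1$ is proved for smooth $D$ in [TY2] and stated without proof for orbifold pairs in [TY3]. For smooth $D$ and $g=1$, Wang [Wa] identifies the constant term with a punctured class.
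* **One pair of mid-ages, smooth $D$.** For ages $k/r$ and $1-k/r$ with $k,r-k\gg0$, the invariants are polynomial in $k$, with coefficients polynomial in $r$ of degree at most $2g$. This gives a modified loop axiom for smooth pairs [Y1].
* **One pair of mid-ages, snc $D$, genus zero.** The class is independent of the roots and the mid-ages [Y2, Theorems 1.1 and 1.2]. You uses this to define theta functions of log Calabi–Yau pairs and to prove their multiplication rule. Johnston [Jo] compares them with broken line expansions and proves a logarithmic version of the rule.

Herr, Holmes and Spelier [HHS] prove a loop axiom for a different, logarithmic, theory.

### New results

For each $i$, fix an integer $\ell_i\ge0$, a possibly empty set $J_i$ of markings, and negative integers $a_{ij}$ for $j\in J_i$. Write $\beta'\le\beta$ if both $\beta'$ and $\beta-\beta'$ are effective, where zero counts as effective. Put
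$$\nu_i=\sum_{j\in J_i}|a_{ij}|,\qquad K_i^-=\min_{\beta'\le\beta}D_i\cdot\beta',\qquad K_i^+=\nu_i+\max_{\beta'\le\beta}D_i\cdot\beta'.$$
Let $\mathcal P_i$ be the set of integer tuples $(r_i,(a_{ij})_{j\notin J_i})$ satisfying
$$r_i>K_i^+,\qquad 0\le a_{ij}<r_i\ \ (j\notin J_i),\qquad \sum_{j=1}^m a_{ij}=D_i\cdot\beta+\ell_ir_i .$$
Every possible choice of ages is covered, already with $J_i=\emptyset$. A *cell* of $\mathcal P_i$ is a maximal subset on which each of the functions
$$\sum_{j\in S}a_{ij}-ur_i-c\qquad(S\cap J_i=\emptyset,\quad u,c\in\mathbb Z,\quad K_i^-\le c\le K_i^+)\tag{1}$$
has constant sign in $\{-,0,+\}$. There are finitely many cells. Write $x^+=\max(x,0)$.

**Theorem A.** *On each product of cells, $\Omega^r_{g,\beta}(a)$ is given by a polynomial in all the $r_i$ and $a_{ij}$. For each $i$, its total degree in $(r_i,(a_{ij})_{j\notin J_i})$ is at most $(2g-1+\ell_i)^+$.*

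The bound is attained for all $g\ge0$ and $\ell_i\ge1$ (Section 5).

**Corollary B.** *For each $i$, let $T_i$ be a set of markings disjoint from $J_i$. Suppose that either $T_i=\emptyset$ and $\ell_i=0$, or $|T_i|\ge2$ and $\ell_i=1$. Fix $a_{ij}$ for $j\notin T_i$. On the subset of $\prod_i\mathcal P_i$ where $a_{ij}>K_i^+$ for all $j\in T_i$, the class $\Omega^r_{g,\beta}(a)$ is a single polynomial. Its degree in the $i$-th group of variables is at most $2g$, and at most $(2g-1)^+$ if $T_i=\emptyset$. In genus zero it is constant.*

*Proof.* Drop the index $i$. We check that the subset lies in one cell. The non-negative entries sum to $\ell r+K^-+K^+$. If $S\cap T=\emptyset$, then $\sum_Sa_j$ is constant and lies in $[0,r+K^-)$. The case $S\supset T$ follows by taking complements. In the remaining case, $K^+<\sum_Sa_j<r+K^-$. ∎

The stabilization theorems of [Y2] are contained in the case $g=0$, $|T_i|\le2$, where the threshold is now explicit. The loop axiom is Theorem D, and the extension of the multiplication rule is Theorem E.

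The reduction to Chern classes of roots of line bundles follows [JPPZ2, TY1, FWY2, TY3]. The main difficulty is to control the poles at $r=0$ of these Chern classes in every chamber. We do this in Theorem C, by comparing a root $L$ with its tensor powers $L^{\otimes k}$ modulo a prime.

## 2. Two elementary lemmas

**Lemma 1.** *Let $P(r,y)$ be a polynomial on $\mathbb Q\times\mathbb Q^d$ with values in a $\mathbb Q$-vector space. Let $\Xi$ be a finitely generated subgroup of that space, and let $O\subset\mathbb R^d$ be open and non-empty. Suppose that $P(p,y)\in p^c\,\mathbb Z_{(p)}\Xi$ for all large primes $p$ and all $y\in\mathbb Z^d\cap pO$. Then $r^c$ divides $P$.*

*Proof.* Applying linear functionals, we may assume that $P$ is scalar and that $P(p,y)\in p^c\mathbb Z_{(p)}$. Suppose $P=r^{c'}Q$ with $c'<c$ and $Q(0,y)\ne0$. For large $p$, the reduction of $Q(0,y)$ modulo $p$ is non-zero. But it vanishes on a box in $\mathbb F_p^d$ whose sides are longer than $\deg Q$, which is impossible. ∎

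Let $\Gamma=(V,E)$ be a connected oriented graph with first Betti number $h$ and boundary map $\partial:\mathbb R^E\to\mathbb R^V$. Fix $\ell\in\mathbb Z$. A *$\Gamma$-chamber* is a component of the complement, in $\{y\in\mathbb R^V:\sum y_v=-\ell\}$, of the hyperplanes $\sum_{v\in S}y_v\in\mathbb Z$ for $\emptyset\ne S\subsetneq V$.

Let $f_e\in\mathbb Q[w,r]$ satisfy $f_e(0,r)=f_e(r,r)$. For $r\ge1$ and $b\in\mathbb Z^V$ with $\sum b_v=-\ell r$, put
$$G(r,b)=\sum_{\substack{w\in\{0,\dots,r-1\}^E\\ \partial w\equiv b\bmod r}}\ \prod_ef_e(w_e,r).$$
The next lemma extends to variable $b$ a result of Pixton [JPPZ1, Appendix], whose $p$-adic argument we follow.

**Lemma 2.** *For $b/r$ in the closure of a $\Gamma$-chamber $\mathfrak c$, the function $r^{-h}G(r,b)$ is a polynomial of degree at most $\sum_e\deg f_e$.*

*Proof.* **Polynomiality of $G$.** Take $\eta\in\mathbb Q^E$ with $0<|\eta_e|<1$ and $(b-\partial\eta)/r\in\mathfrak c$. Such an $\eta$ exists because $\partial$ surjects onto the vectors of sum zero. The integers in $[\eta_e,\eta_e+r]$ are either $0,\dots,r-1$ or $1,\dots,r$. Since $f_e(0,r)=f_e(r,r)$, the number $G$ is the sum of $\prod f_e$ over the lattice points of the polytopes
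$$\Pi_u=\{w:\ \eta_e\le w_e\le\eta_e+r,\ \ \partial w=b+ru\},\qquad u\in\mathbb Z^V.$$

At a vertex of $\Pi_u$, consider the edges for which both inequalities are strict. They contain no cycle. They meet every cut of $\Gamma$, because $(b-\partial\eta)/r$ lies on no wall. So they form a spanning tree $T$.

Call $u$, $T$ and the choice of active bounds the *type* of the vertex. For $e\in T$, the number $w_e-\eta_e$ equals $\pm\sum_{v\in S}(b-\partial\eta)_v$ plus a multiple of $r$, where $S$ and the multiple are determined by the type. Hence the finite set of types that occur depends only on $\mathfrak c$.

The lattice points of the tangent cone at a vertex are $w^0+\sum_{e\notin T}\mathbb N\gamma_e$. Here the $\gamma_e$ are signed fundamental cycles, and $w^0$ is an affine function of $(r,b)$ determined by the type and the signs of the $\eta_e$. Brion's theorem [Br] gives
$$\sum_u\sum_{w\in\Pi_u\cap\mathbb Z^E}e^{w\cdot z}=\sum_{\rm types}\frac{e^{w^0\cdot z}}{\prod_{e\notin T}(1-e^{\gamma_e\cdot z})}.$$
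Compare homogeneous parts in $z$. This shows that $G$ is given by a polynomial in $(r,b)$ depending only on $\mathfrak c$ and the signs of the $\eta_e$. When $b/r\in\mathfrak c$, every sign pattern is allowed, so these polynomials coincide.

**Divisibility.** Let $r=p$ be a large prime, and put $\hat f(z)=\sum_{w=0}^{p-1}f(w,p)z^w$ for $z\in\mu_p$. Then $\hat f(1)\equiv0\bmod p$. Summation by parts gives $(1-z)^{\deg f+1}\hat f(z)\equiv0\bmod p$. Hence
$$v_p(\hat f(z))\ge1-\frac{\deg f+1}{p-1}\qquad\text{for all }z\in\mu_p.$$
By Fourier inversion, $G$ is $p^{1-|V|}$ times a sum of terms $\zeta\prod_e\hat f_e(z_e)$ with $\zeta,z_e\in\mu_p$. Since $G$ is rational, $v_p(G)\ge|E|-|V|+1=h$ for large $p$. By Lemma 1, $r^h$ divides $G$.

The degree bound follows from $G=O(r^{h+\sum\deg f_e})$ on the cone over $\mathfrak c$. ∎

## 3. Chern classes of roots

Let $\pi:C\to B$ be a family of prestable genus $g$ curves over a connected Deligne–Mumford stack of finite type. We use operational Chow classes.

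Let $N$ be a line bundle on $C$ whose fibre degree is divisible by $r$. Let $\epsilon:R(N)\to B$ parametrize twisted curves over the fibres together with an $r$-th root $L$ of $N$ that is faithful at the nodes. This map is proper and flat of degree $r^{2g-1}$. Define
$$Z_s(r,N)=r^{s-g+1}\,\epsilon_*c_s(-R\pi_*L)\in A^s(B),\qquad Z=\sum_sZ_s .$$

Let $\Lambda$ be a lattice with a homomorphism to $\operatorname{Pic}C$, written additively. Assume that $\Lambda$ contains a relatively ample element and an element of degree one. Fix $\ell\in\mathbb Z$. In the affine space $\{x\in\Lambda_{\mathbb R}:\deg x=-\ell\}$, remove the hyperplanes of the form $\deg(x|_{C'})=u$, where $u\in\mathbb Z$ and $C'$ is a subcurve of a geometric fibre. The components of what remains are the *chambers*.

**Theorem C.** *For $r\ge1$ and $N\in\Lambda$ with $N/r$ in the closure of a chamber, $Z_s(r,N)$ is a polynomial in $(r,N)$ of degree at most $g+s$.*

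For fixed $N$ and $r\gg0$, polynomiality in $r$ on spaces of stable maps was proved by localization in [FWY2, Corollary 4.2] and [TY3].

### 3.1. Standard formulas

The formulas in this subsection are pulled back from the universal Picard stack.

For a prestable graph $\Gamma$, let $j_\Gamma:B_\Gamma\to B$ be the base change of the gluing map $\mathfrak M_\Gamma\to\mathfrak M_g$. We use the same notation over $R(N)$. We treat the finitely many connected components of $B_\Gamma$ separately.

Over $B_\Gamma$, the root has locally constant ages $w(\mathsf h)/r\in[0,1)$ at the half-edges $\mathsf h$. These form a *weighting*: the two weights of an edge sum to $0$ modulo $r$, and the weights at a vertex $v$ sum to $\deg N|_{C_v}$ modulo $r$. Write $1_w$ for the indicator function of the weighting $w$.

The root $L$ induces roots $L_v$ of
$$N_v^w=N|_{C_v}\Big(-\sum_{\mathsf h\text{ at }v}w(\mathsf h)\sigma_{\mathsf h}\Big),$$
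where the $\sigma_{\mathsf h}$ are the branches of the nodes. Counted with its multiplicity, the locus with weighting $w$ has degree $r^{|E|}$ over the fibre product of the $R(N_v^w)$. Indeed, a node with stabilizer of order $\rho$ contributes multiplicity $\rho$, a choice of $r$ gluings, and $\rho$ ghost automorphisms. In particular, each weighting has degree $r^{2g-1-h^1(\Gamma)}$ over $B_\Gamma$.

Put $\xi=c_1(N)$, and let $\xi_e$ be its restriction to the node $e$. The normalization sequence now gives, on $B_\Gamma$,
$$r^{1-g}\epsilon_*\Big(1_w\sum_sr^sc_s(-R\pi_*L)\Big)=\prod_{e:\,w(e)=0}(1+\xi_e)\prod_vZ(r,N_v^w).\tag{2}$$

Let $\delta$ denote one half of the push-forward from the stack of curves with a chosen node and an ordering of its branches. Let $\psi,\psi'$ be the coarse cotangent classes of the branches, let $w$ be the weight of the first branch, and put $\kappa=c_1(\omega_\pi)$. Chiodo's formula [Ch], in the form [CH, (1.5.2)], says that $r^{s+1}\operatorname{ch}_s(R\pi_*L)$ equals
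$$H_s(r,\xi,w)=\pi_*\sum_{j=0}^{s+1}\frac{r^jB_j(0)\,\kappa^j\,\xi^{s+1-j}}{j!\,(s+1-j)!}+\delta\left(\sum_{j=2}^{s+1}\frac{r^jB_j(w/r)\,\xi^{s+1-j}}{j!\,(s+1-j)!}\cdot\frac{\psi^{j-1}-(-\psi')^{j-1}}{\psi+\psi'}\right).\tag{3}$$
Here $B_j$ is the Bernoulli polynomial. The expression $H_s$ is a homogeneous polynomial of degree $s+1$ in $(r,\xi,w)$.

We also use the identity $c(-E)=\exp\sum_{s\ge1}(-1)^s(s-1)!\operatorname{ch}_s(E)$. Finally, the self-intersection formula for the boundary gives
$$\exp\delta(\varphi)=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\,j_{\Gamma*}\prod_e\frac{1-\exp(-(\psi_e+\psi_e')\bar\varphi_e)}{\psi_e+\psi_e'},\tag{4}$$
where $\bar\varphi_e$ is the average of $\varphi$ over the two orientations of $e$.

### 3.2. Proof of Theorem C

**Step 1: polynomiality up to a pole.** Expand $\xi$ in a basis of $\Lambda$. By (3) and (4), $r^{2s}c_s(-R\pi_*L)$ is a combination of finitely many fixed decorated strata. The coefficients are homogeneous polynomials of degree $2s$ in $(r,N,w)$.

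The weights enter only through $r^jB_j(w/r)$ with $j\ge2$, and $B_j(0)=B_j(1)$ for such $j$. On each component of $B_\Gamma$, the multidegree maps our closed chamber into the closure of one $\Gamma$-chamber. So Lemma 2 applies, and
$$P_s=r^{2s-2g+1}\epsilon_*c_s(-R\pi_*L)$$
is a polynomial of degree at most $2s$ on the closed chamber.

Since $Z_s=r^{g-s}P_s$, the theorem holds for $s\le g$. For $s>g$ we must show that $r^{s-g}$ divides $P_s$. We argue by induction on $s$, for all genera, families and lattices at once.

**Step 2: a region where $Z_s$ vanishes.** Let $\mathcal U$ be the set of $y\in\Lambda_{\mathbb R}$ that have total degree $-1$ and negative degree on every component of every fibre. It is open in $\{\deg y=-1\}$. It is non-empty because $\Lambda$ contains an ample element.

If $N/r\in\mathcal U$, then $L$ has no sections on any fibre. So $-R\pi_*L$ is a vector bundle of rank $g$, and $Z_s(r,N)=0$ for $s>g$. This is the rank argument of Clader and Janda [CJ].

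**Step 3: moving into that region.** Since $\Lambda$ has an element of degree one, the group $\{x\in\Lambda_{\mathbb R}:\deg x\in\mathbb Z\}/\Lambda$ is a connected compact torus. By Kronecker's theorem, our chamber contains a point $x$ whose positive multiples are dense in this torus.

Hence there are $s+1$ distinct integers $k\ge2$, and elements $M_k\in\Lambda$, such that $kx+M_k\in\mathcal U$. The same $k$ and $M_k$ work on a bounded neighbourhood $O$ of $x$ in the chamber. We also use $k=1$, with $M_1=0$.

Now let $r=p$ be a large prime and let $N/p\in O$. Put
$$N_k=kN+pM_k,\qquad L_k=L^{\otimes k}\otimes M_k.$$
As $k$ is prime to $p$, the assignment $L\mapsto L_k$ is an isomorphism $R(N)\to R(N_k)$. By Step 2,
$$Z_s(p,N_k)=0\quad\text{for our $s+1$ values }k\ge2.\tag{5}$$

**Step 4: a congruence.** On $R(N)$, define
$$F=\sum_{j=1}^s(-1)^j(j-1)!\,H_j(0,\xi,w),\qquad C_k=\sum_j(p/k)^jc_j(-R\pi_*L_k).$$
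Let $U(y)$ be the codimension $s$ part of $p^{1-g}\epsilon_*\exp(yF/p)$. It is a polynomial in $y$ of degree at most $s$. We claim that there is a finitely generated subgroup $\Xi\subset A^s(B)$, independent of $p$ and $N$, such that
$$U(k)\equiv k^{-s}Z_s(p,N_k)\pmod{\mathbb Z_{(p)}\Xi}\tag{6}$$
for each of our values of $k$, including $k=1$.

Passing from $L$ to $L_k$ replaces $(\xi,w)$ by $(k\xi+p\,c_1(M_k),\ kw-p\lfloor kw/p\rfloor)$. By homogeneity, formula (3) for $p^{j+1}\operatorname{ch}_j(R\pi_*L_k)$ is congruent modulo $p$, coefficient by coefficient, to $k^{j+1}H_j(0,\xi,w)$. Dividing by $pk^j$ and exponentiating, we obtain in codimension at most $s$
$$\exp(kF/p)=C_k\cdot\exp\big(\gamma+\delta(\varphi)\big).$$
Here $\gamma$ is a $\mathbb Z_{(p)}$-combination of finitely many fixed classes of positive codimension on $B$. For each value of $w$, the class $\varphi$ is a polynomial with coefficients in $\mathbb Z_{(p)}$ in $\psi$, $\psi'$ and the Chern classes of the basis of $\Lambda$.

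By (4), $\exp(\gamma+\delta(\varphi))-1$ is a $\mathbb Z_{(p)}$-combination of classes $j_{\Gamma*}(1_w\theta)$ of positive codimension. The pairs $(\Gamma,\theta)$, with $\theta\in A^*(B_\Gamma)$, range over a finite set independent of $p$ and $N$.

Multiply one of these classes by $C_k$, apply $p^{1-g}\epsilon_*$, and take the codimension $s$ part. By (2) applied to $L_k$, the result is a power of $k$ times
$$j_{\Gamma*}\Big(\theta\cdot\Big[\prod_{e:\,w(e)=0}(1+c_1(N_k)_e)\prod_vZ\big(p,(N_k)_v^{kw}\big)\Big]_{s'}\Big),\qquad s'<s,\tag{7}$$
where $kw$ is reduced modulo $p$.

The induction hypothesis applies to $C_v\to B_\Gamma$, with the lattice obtained from $\Lambda$ by adjoining the $\mathcal O(\sigma_{\mathsf h})$. The points $(N_k)^{kw}_v/p$ stay in a bounded set, which is covered by finitely many closed chambers. So (7) is the value at an integer point of one of finitely many fixed polynomials. Let $\Xi$ be generated by their coefficients. This proves (6).

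**Step 5: conclusion.** By (5) and (6), $U(k)\in\mathbb Z_{(p)}\Xi$ for $s+1$ fixed values of $k$. For large $p$, Lagrange interpolation gives $U(1)\in\mathbb Z_{(p)}\Xi$. By (6) with $k=1$,
$$p^{g-s}P_s(p,N)=Z_s(p,N)\in\mathbb Z_{(p)}\Xi\qquad\text{whenever }N/p\in O.$$
Write $N=y-\ell rA$, where $A\in\Lambda$ is a fixed element of degree one and $y$ has degree zero. Lemma 1 shows that $r^{s-g}$ divides $P_s$. ∎

## 4. Proof of Theorem A

It suffices to prove the theorem in the $i$-th group of variables, with all the others fixed. Indeed, the polynomial functions of bounded degree on a cell form a finite-dimensional space. They are therefore recovered by linear interpolation from a fixed finite subset of the cell. Interpolating in each group in turn gives the joint statement.

So fix $i$ and drop it from the notation; thus $D$ now means $D_i$. Fix a cell. *Constant* will mean independent of the point $(r,a)$ of this cell.

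Let $\mathcal X$ be the root stack along the other divisors, and let $\mathcal D\subset\mathcal X$ be the preimage of $D$. Let $Y=\mathbb P_{\mathcal D}(\mathcal O(D)\oplus\mathcal O)$. It has sections $\mathcal D_0$ and $\mathcal D_\infty$, where $\mathcal D_0$ has normal bundle $\mathcal O(D)$. Let $Y_r$ be the $r$-th root stack of $Y$ along $\mathcal D_0$. Its root divisor is the gerbe $\mathcal G\to\mathcal D$ of $r$-th roots of $\mathcal O(D)$.

Since $\mathcal O(D)$ comes from $X$, all degrees and contact orders below are integers. We record curve classes by their images in $X$. Special points also carry twisted sectors of $\mathcal X$ or $\mathcal D$. These range over a constant finite set, and we suppress them.

### 4.1. Vertex classes

A *vertex datum* $v$ consists of a genus $g_v$, a class $\beta_v$, a set $S_v$ of markings disjoint from $J$, and further markings $\sigma_x$ with constant positive integer weights $d_x$. We require the datum to be stable, to have at least one marking, and to satisfy
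$$\sum_xd_x\le\nu+D\cdot\gamma\quad\text{for some effective $\gamma$ with }\beta_v+\gamma\le\beta.\tag{8}$$
Let $\overline M_v$ be the corresponding stack of twisted stable maps to $\mathcal D$. On its coarse universal curve put
$$N_v=f^*\mathcal O(D)\Big(-\sum_{j\in S_v}a_j\sigma_j+\sum_xd_x\sigma_x\Big).$$

By (8), the degree of $N_v$ on any subcurve has the form $c-\sum_{j\in S}a_j$ with $K^-\le c\le K^+$. In particular, an equation $\deg N_v=-\ell_vr$ with $\ell_v\in\mathbb Z$ holds either on the whole cell or nowhere on it. We consider only data for which such an equation holds. Then $\ell_v\ge0$, because $r>K^+$.

Take the lattice freely generated by $f^*\mathcal O(D)$, the markings and a relatively ample bundle. By (1), $N_v/r$ stays in one closed chamber on each component of $\overline M_v$. Define
$$V_v(t)=\sum_st^{\,g_v-1+\ell_v-s}\,Z_s(r,N_v)\cap[\overline M_v]^{\rm vir}.$$
By Theorem C, the $s$-th term is polynomial on the cell, of degree at most $g_v+s$.

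Let $\overline M_v(\mathcal G)$ be the stack of twisted stable maps to $\mathcal G$ with ages $a_j/r$ at $\sigma_j$ and $1-d_x/r$ at $\sigma_x$. Let $\mathcal L$ be the pull-back of the tautological root, with equivariant weight $t/r$.

**Lemma 3.** *The push-forward of $[\overline M_v(\mathcal G)]^{\rm vir}/e(R\pi_*\mathcal L)$ to $\overline M_v$ is*
$$r^{-\ell_v}\prod_x\frac{t+\operatorname{ev}_x^*D-d_x\psi_x}{r}\cdot V_v(t).$$

*Proof.* Coarsening at the markings turns $\mathcal L$ into $L(-\sum\sigma_x)$, where $L$ is an $r$-th root of $N_v$. This defines a map $\overline M_v(\mathcal G)\to R(N_v)$.

Both stacks are base changes of stacks that are proper and flat over the smooth stack of twisted curves equipped with a line bundle on the coarse curve. The map between these universal stacks is an isomorphism over the dense locus of smooth curves. The obstruction theory is pulled back from $\overline M_v$, since $\mathcal G\to\mathcal D$ is étale. By Costello's push-forward formula [HW], the virtual class pushes forward to $\epsilon^*[\overline M_v]^{\rm vir}$.

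Finally, $R\pi_*\mathcal L=R\pi_*L-\sum_x\sigma_x^*L$, and $-R\pi_*L$ has rank $g_v-1+\ell_v$. The formula follows. ∎

### 4.2. Localization

Consider connected relative stable maps to $(Y_r,\mathcal D_\infty)$ of genus $g'$ and class $\beta'$, with constant contact orders $\mu$ along $\mathcal D_\infty$. Suppose that they carry a subset of our $m$ markings, and let $J'$ be the part of this subset lying in $J$. Assume that
$$|\mu|+\sum_{j\in J'}|a_j|\le\nu+D\cdot\gamma\quad\text{for some effective $\gamma$ with }\beta'+\gamma\le\beta.\tag{9}$$
The moduli space is empty unless $\sum a_j-|\mu|-D\cdot\beta'=\ell'r$ for an integer $\ell'$, where the sum runs over the markings present. By (9), this condition and the value of $\ell'$ are constant.

Let $\mathbb G_m$ scale the fibres of $Y$. Let $W$ be $r^{\ell'+|J'|}$ times the push-forward of the equivariant virtual class to the stack of stable maps to $\mathcal D$. In the unstable case of a two-pointed fibre, read the target as the rigidified inertia stack of $\mathcal D$. The class $W$ is a polynomial in $t$.

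**Lemma 4.** *We have*
$$W=\sum_G\Phi_G\Big(\bigotimes_vV_v(t)\Big).$$
*The sum runs over a constant finite set of localization graphs $G$, and $v$ runs over the stable vertices of $G$ over $\mathcal D_0$. The $\Phi_G$ are constant $\mathbb Q[t^{\pm1}]$-linear maps. Moreover $\sum g_v\le g'$ and $\sum\ell_v=\ell'$.*

*Proof.* We use relative virtual localization [GP, GV]. For this geometry the formula is written out in [JPPZ2] and [TY3, §2.2.2]. We track its dependence on $(r,a)$.

A fixed map consists of stable maps to $\mathcal G$, edges covering fibres with degrees $d_e$, and possibly a rubber map over $\mathcal D_\infty$ of class $\beta_\infty$. We have $\sum d_e=|\mu|+D\cdot\beta_\infty$. Hence
$$\sum_ed_e+\sum_{j\in J'}|a_j|\le\nu+D\cdot(\gamma+\beta_\infty)\le K^+<r.\tag{10}$$
So each stable vertex over $\mathcal D_0$ is a vertex datum. Its weights $d_x$ are the degrees of its edges and the numbers $|a_j|$ for its markings in $J'$.

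An edge cannot end over $\mathcal D_0$ at an unmarked smooth point, at another edge, or at a marking in $J'$. These would require $r$ to divide $d_e$, $d_e+d_{e'}$ or $d_e+|a_j|$ respectively, contrary to (10). The remaining conditions on $(r,a)$ for a graph to occur are:

* $a_j=d_e$ for a marking at the end of an edge;
* $a_j=0$ for a marking in the rubber;
* $r\mid\deg N_v$ at each stable vertex.

By (1), these conditions are constant. Summing degrees gives $\sum\ell_v=\ell'$.

The rubber factors do not involve $(r,a)$. Neither do the edge factors. Indeed, an edge lifts uniquely from $Y$ to $Y_r$, and the vertical logarithmic tangent bundle pushes forward to $\mathcal O(\lfloor d_e/r\rfloor)=\mathcal O$ on the coarse edge.

Consider a node joining an edge to a stable vertex. Let $\rho$ be the order of its stabilizer, and let $\rho'$ be the order after forgetting the $r$-th root. The number $\rho'$ is constant. Gluing over the rigidified inertia stack of $\mathcal G$ has degree $r\rho'/\rho$ relative to gluing over that of $\mathcal D$. Smoothing the node contributes $\rho d_e/(t+\operatorname{ev}_e^*D-d_e\psi_e)$. The product of these two factors is
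$$\rho'd_e\cdot\frac{r}{t+\operatorname{ev}_e^*D-d_e\psi_e}.$$
Up to the constant $\rho'd_e$, this cancels the factor for $x=e$ in Lemma 3. The remaining powers of $r$ in Lemma 3 multiply to $r^{-\ell'-|J'|}$, which is cancelled by the normalization of $W$. ∎

### 4.3. The degree bound

We use the inequality
$$\sum_j(x_j-1)^+\le\Big(\sum_jx_j-1\Big)^+\qquad\text{for integers }x_j\ge0.\tag{11}$$

**Lemma 5.** *Every coefficient of $V_v(t)$ is given on the cell by a polynomial of degree at most $(2g_v-1+\ell_v)^+$.*

*Proof.* Let $n_v$ be the number of markings of $v$, and let $H$ be ample on $X$. We use induction on the positive integer
$$\chi(v)=2g_v-2+n_v+3H\cdot\beta_v.$$
The non-negative powers of $t$ correspond to $s\le g_v-1+\ell_v$. For these, Theorem C gives the bound.

For the negative powers, apply Lemma 4 with genus $g_v$, class $\beta_v$, markings $S_v$ and $\mu=(d_x)$. Condition (9) is then (8). There is exactly one graph with unexpanded target. It has the single vertex $v$. By the cancellation in the proof of Lemma 4, it contributes a non-zero constant multiple of $V_v(t)$.

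Every other graph has a rubber part. The quantity $\chi$ is additive under gluing, and it is zero on edges. It is non-negative on the connected components of the rubber part, and by stability it is positive on at least one of them. So all stable vertices $v'$ of such a graph have $\chi(v')<\chi(v)$. By induction and (11), these graphs contribute polynomials of degree at most $(2g_v-1+\ell_v)^+$.

Since $W$ contains no negative powers of $t$, the same bound holds for the coefficients of the negative powers in $V_v(t)$. ∎

### 4.4. Degeneration

Degenerate the $r$-th root stack of $\mathcal X$ along $\mathcal D$ to $\mathcal X\cup_{\mathcal D}Y_r$. We use the cycle form of the degeneration formula of [AF], as in [TY3, §2.2.1].

It expresses the pushed-forward virtual class as a finite sum over splittings of the discrete data. Each term is obtained from a product of relative virtual classes of $(\mathcal X,\mathcal D)$ and $(Y_r,\mathcal D_\infty)$ by diagonal pull-back and push-forward. Its coefficient depends only on the gluing data along $\mathcal D$.

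The markings on the $\mathcal X$ side have $a_j=0$, so the classes on that side are constant. Each connected piece on the $Y_r$ side satisfies (9), with $\gamma$ the total class on the $\mathcal X$ side. The integers $\ell'$ of these pieces sum to $\ell$, and their sets $J'$ partition $J$. So the normalizing factor $r^{\ell+|J|}$ of $\Omega^r_{g,\beta}(a)$ is the product of their normalizing factors.

Thus $\Omega^r_{g,\beta}(a)$ is a constant finite sum of constant multilinear expressions in the classes $W|_{t=0}$. Lemmas 4 and 5 and inequality (11) show that it is a polynomial of degree at most $(2g-1+\ell)^+$. This proves Theorem A. ∎

## 5. Sharpness

Let $X=\mathbb P^1$, let $D$ be a point, and let $\beta=0$. If all ages are non-zero, the obstruction bundle is $R^1\pi_*L$. Hence
$$\Omega^r_{g,0}(a)=Z_{g-1+\ell}\Big(r,\mathcal O\big(-\sum a_j\sigma_j\big)\Big)\quad\text{on }\overline M_{g,m}.$$
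For $0<a<b<r/2$, put $\phi(w)=w(r-w)$. Chiodo's formula in codimension one gives
$$\int_{\overline M_{0,4}}\Omega^r_{0,0}(a,r-a,b,r-b)=\frac{\phi(a+b)+\phi(b-a)-2\phi(a)-2\phi(b)}{2r}=-a,$$
$$\int_{\overline M_{1,2}}\lambda_1\,\Omega^r_{1,0}(a,r-a)=-\frac{a(r-a)}{24}.$$

By symmetry, the first integral is $-\min(a,r-a,b,r-b)$ in general, so walls do occur. This also shows that independence of the ages fails for two pairs of mid-ages along the same divisor. The remark after [Y2, Theorem 1.2] about several pairs must therefore be restricted accordingly.

Now let $\ell\ge1$ and $g+\ell\ge2$. Take $2\ell$ markings: one pair $(a,r-a)$ and $\ell-1$ pairs $(b_j,r-b_j)$, with $a<b_j<r/2$. Restrict to the stratum of chains with $g$ two-pointed elliptic components and $\ell-1$ four-pointed rational components. Put the first pair at the two ends of the chain, and one further pair on each rational component.

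By (2), the integral of the restricted class against the product of the $g$ classes $\lambda_1$ is
$$\Big(-\frac{a(r-a)}{24}\Big)^g(-a)^{\ell-1}.$$
This has degree exactly $2g-1+\ell$. For $(g,\ell)=(0,1)$ the bound is $0$, and the three-pointed class is $1$.

## 6. The loop axiom

We return to the snc divisor $D$. Let $g\ge1$, and fix contact orders $k\in(\mathbb Z^n)^m$ with $\sum_jk_{ij}=D_i\cdot\beta$. Let $K_i$ be the number $K_i^+$ determined by the negative entries of $k$.

Let $\mathrm{gl}^!$ be the Gysin pull-back along the gluing map $\mathfrak M_{g-1,m+2}\to\mathfrak M_{g,m}$. For $w\in\mathbb Z^n$, let $\Delta_w$ be the diagonal of $D_{\operatorname{supp}w}$, and put
$$T(w)=\Delta_w^!\,\Omega^\infty_{g-1,\beta}(k,w,-w).$$
We push this class forward to the space carrying $\mathrm{gl}^!\Omega^\infty_{g,\beta}(k)$. The naive loop sum $\sum_wT(w)$ diverges in general.

**Theorem D.** *For each $I\subset\{1,\dots,n\}$ there is a unique function $T_I$ on $\mathbb Z^n$ that is polynomial in $(w_i)_{i\in I}$ and equals $T(w)$ whenever $|w_i|>K_i$ for all $i\in I$. It has degree at most $2g-2$ in each of these variables. Moreover,*
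$$\mathrm{gl}^!\,\Omega^\infty_{g,\beta}(k)=\sum_{w\in\mathbb Z^n}\Big(\sum_I(-1)^{|I|}\,T_I(w)\Big),$$
*and the inner sum vanishes unless $|w_i|\le K_i$ for all $i$.*

*Proof.* Define $T^r(w)$ in the same way from $\Omega^r$. It depends only on $w\in\prod\mathbb Z/r_i$. The orbifold gluing formula [AGV, §5.3] gives
$$\mathrm{gl}^!\,\Omega^r_{g,\beta}(k)=\sum_{w\in\prod\mathbb Z/r_i}T^r(w).\tag{12}$$
To check the coefficients, note that a node with stabilizer of order $\rho$ occurs with multiplicity $\rho$. The diagonal of the rigidified sector $w$ is $\rho^{-1}\prod_{i\in\operatorname{supp}w}r_i$ times the pull-back of $\Delta_w$. The product of these factors is exactly the extra normalization attached to the two new markings.

Fix $I$ and the integers $(w_i)_{i\notin I}$. By Corollary B, for large $r$ there is one polynomial $P$ such that
$$T^r(w)=P(r,w_I)\qquad\text{whenever }K_i<w_i<r_i-K_i\text{ for all }i\in I.$$
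A fixed integer $w_i<-K_i$ is represented in this range by $r_i+w_i$. Setting $r=0$ therefore gives $T(w)=P(0,w_I)$ whenever $|w_i|>K_i$ for all $i\in I$, for every choice of signs. This constructs $T_I$ and bounds its degree. If $i\notin I$ and $|w_i|>K_i$, then $T_I(w)=T_{I\cup\{i\}}(w)$, which proves the vanishing statement.

Finally, split each sum over $\mathbb Z/r_i$ in (12) into the ranges $|w_i|\le K_i$ and $K_i<w_i<r_i-K_i$. For a polynomial $P$, the sum $\sum_{w=K+1}^{r-K-1}P(r,w)$ is a polynomial in $r$. Its value at $r=0$ is $-\sum_{|w|\le K}P(0,w)$. Taking constant terms in (12) gives the formula. ∎

For example, take $g=m=1$, $\beta=0$ and $k=0$. The right-hand side then has degree $\sum_I(-1)^{|I|}\chi_{\rm top}(D_I)=\chi_{\rm top}(X\setminus D)$.

## 7. Theta functions for arbitrary pairs and strata

Let $QH$ be the completion of $\bigoplus_{k\in\mathbb Z^n}H^{\rm ev}(D_{\operatorname{supp}k})$ in Novikov variables $q^\beta$. By [TY3], it is a commutative associative ring with unit $[1]_0$ under the product
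$$[\alpha]_k\star[\alpha']_{k'}=\sum_\beta q^\beta\Big[\operatorname{ev}_{3*}\big(\operatorname{ev}_1^*\alpha\cdot\operatorname{ev}_2^*\alpha'\cap\Omega^\infty_{0,\beta}(k,k',-k'')\big)\Big]_{k''},$$
where $k''=k+k'-D\cdot\beta$ and $D\cdot\beta=(D_i\cdot\beta)_i$.

Fix $I$ with $D_I\ne\emptyset$. Let $\mathcal H_I$ be the Novikov completion of $\bigoplus_{k\in\mathbb Z^n}H^{\rm ev}(D_{I\cup\operatorname{supp}k})\,x^k$. For $y=\alpha x^k$ and sufficiently positive $b\in\mathbb Z^I$, put $y^{(b)}=[\alpha]_{k+b}\in QH$.

**Theorem E.** *For every snc pair and every such $I$, the rule*
$$(y\circ y')^{(b+b')}=y^{(b)}\star y'^{(b')},$$
*read for each power $q^\beta$ with $b,b'\gg0$, makes $\mathcal H_I$ a commutative associative algebra over $\mathbb Q[x_i^{\pm1}:i\in I]$, with a unit $\mathbf 1_I$. There is a ring homomorphism $\Theta_I:QH\to\mathcal H_I$ such that, in the same sense,*
$$(\Theta_I(\gamma)\circ y)^{(b)}=\gamma\star y^{(b)}.$$

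*Proof.* Apply Corollary B in genus zero, writing the third age along $D_i$ as $(r_i-k_i'')/r_i$ for $i\in I$. With $T_i=\{1,2,3\}$, it shows that $y\circ y'$ is independent of $b$ and $b'$. With $T_i=\{2,3\}$, it shows that $(\gamma\cdot y)^{(b)}=\gamma\star y^{(b)}$ defines an element $\gamma\cdot y$ independent of $b$. This independence also gives linearity over the $x_i^{\pm1}$.

Each coefficient of $q^\beta$ involves only finitely many terms. So the properties of $\star$ imply that $\circ$ is commutative and associative, that $\cdot$ is an action of $QH$, and that $\gamma\cdot(y\circ y')=(\gamma\cdot y)\circ y'$.

Let $u=1\cdot x^0$. The class $\beta=0$ contributes the identity to the map $y\mapsto u\circ y$. Indeed, for $y=\alpha x^k$ the moduli space is unobstructed, and its normalized class is $[D_{I\cup\operatorname{supp}k}]$. By completeness, multiplication by $u$ is bijective. The element $\mathbf 1_I$ with $u\circ\mathbf 1_I=u$ is therefore a unit.

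Put $\Theta_I(\gamma)=\gamma\cdot\mathbf 1_I$. Then $\gamma\cdot y=\Theta_I(\gamma)\circ y$, and
$$\Theta_I(\gamma\star\gamma')=\gamma\cdot\Theta_I(\gamma')=\Theta_I(\gamma)\circ\Theta_I(\gamma').\qquad∎$$

To recover You's rule, suppose that $K_X+D$ is numerically trivial and that $D_I$ is a connected minimal stratum. For $p\in\mathbb N^n$, the classes defining $[1]_p\cdot u$ have dimension $\dim D_I$. Hence $[1]_p\cdot u=\vartheta_pu$, and so $\Theta_I([1]_p)=\vartheta_p\mathbf 1_I$, where
$$\vartheta_p=\sum_\beta\big\langle[1]_p,[1]_b,[\mathrm{pt}]_{-b-p+D\cdot\beta}\big\rangle_{0,3,\beta}\;q^\beta x^{p-D\cdot\beta}.$$
After the substitution $x\mapsto x^{-1}$, this is the orbifold theta function of [Y2]. Its multiplication rule is the restriction of Theorem E to the classes $[1]_p$.
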